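\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\TT}{\mathbf T}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\p}{\mathfrak p}
\newcommand{\Om}{\Omega}\newcommand{\md}{\mathrm{mid}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
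\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\As}{\mathrm{As}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}

\title[Period relations for the stable base change]{Integral period relations for the stable base change in odd rank, and a counterexample to a conjecture of Ricoul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of totally real fields, and let $\pi$ be a cohomological cuspidal representation of the associated quasi-split unitary group in an odd number of variables. We attach a middle-degree period to the stable base change of $\pi$. We prove that it is $p$-adically divisible by the product of the extremal periods of $\pi$, a ratio of congruence numbers, and an explicit factor coming from the places ramified in $E$. For self-dual representations in three variables over $\Q$, this sharpens a theorem of Ricoul by that factor. We then construct representations with large residual image for which Ricoul's divisibility is strict by an arbitrarily large power of $p$. This disproves his conjectural period relation.
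\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Hida \cite{Hi}, Tilouine and Urban \cite{TU} compared the periods of a modular form with those of its quadratic base change, up to $p$-adic units. Ricoul \cite{R1} has proposed an analogue for the stable base change from unitary groups in three variables, and has proved one of its two divisibilities. Here we prove a stronger divisibility, in every odd rank, and use it to show that the opposite divisibility is false.

\subsection{The conjectural period relation}
Let $E$ be a real quadratic field with involution $\sigma$ and discriminant $D_E$. Let $\pi$ be a self-dual, non-endoscopic, globally generic, cohomological cuspidal representation of the quasi-split unitary group in three variables. Let $\Pi$ be its stable base change, $\n$ the conductor of $\Pi$, and $h_E(\n)$ the ray class number. Conjecture A of \cite{R1} asserts that
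\begin{equation}\label{conj}
\Om_5(\Pi,\sigma,-)\sim \nu_\pi\cdot\Om_2(\pi)\cdot\Om_3(\pi)\qquad\text{if } p\nmid 6N_{E/\Q}(\n)h_E(\n)D_E .
\end{equation}
The period on the left is defined in the $(-1)$-eigenspace of $\sigma$ on the degree $5$ cohomology of $\GL_3(E)$. The number $\nu_\pi$ is the quotient of the Hecke congruence number $\eta_\pi$ by a cohomological congruence number, so it divides $\eta_\pi$.

Theorem A of \cite{R1} states that the right side of \eqref{conj} divides the left side under five further hypotheses: $\pi$ ramifies only at split primes; $\bar\rho_\Pi$ is irreducible; the weight is $p$-small; $p$ lies outside a set $S_\partial$ of boundary torsion primes; and the top cohomology of the unitary group is free over its Hecke algebra, a condition denoted $(H=\TT_U)$.

\subsection{Main result}
Let $E=F(\sqrt d)$ be any quadratic extension of totally real fields and let $n=2m+1\ge3$. Let $U$ be the unitary group of $J_n=\mathrm{antidiag}(1,\dots,1)$. At a finite place $v$ which is not split in $E$ put, as in \cite{R1},
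\[K_v=U(F_v)\cap\GL_n(\cO_{E,v}).\]
We make the following hypotheses.
\begin{itemize}
\item[(H1)] $\pi$ is a globally generic cohomological cuspidal representation of $U(\A_F)$, it is $K_v$-spherical at every non-split $v$, and its stable base change $\Pi$ is cuspidal.
\item[(H2)] $p>n+1$, and $p$ is prime to $D_E$ and to the conductor $\n$ of $\Pi$.
\item[(H3)] The residual Galois representation $\bar\rho_\Pi$ is absolutely irreducible.
\end{itemize}
For non-split $v$, let $\gamma_v\in\GL_n(\C)$ be the Satake parameter of $\Pi_v$, and put
\[\cE(\pi)=\prod_{v:\ \ord_v(d)\text{ odd}}\det(1+\gamma_v).\]
This is a non-zero $p$-integral number.

The representation $\pi$ has periods in its bottom and top cohomological degrees $b$ and $t$. The middle degree for $\GL_n(E)$ is $b+t$. There $\Pi$ occurs with multiplicity $\binom{2(t-b)}{t-b}$, which is in general too large for involutions to isolate a line. We single out a line by means of archimedean Poincar\'e duality. It gives a period $\Om_\md(\Pi)$ and a congruence number $\eta_\pi^\md$ dividing $\eta_\pi$ (see \S\ref{periods}).

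\begin{mainthm}[Theorem \ref{main}]\label{A}
Assume \textup{(H1)--(H3)}. Then
\[\cE(\pi)\cdot\frac{\eta_\pi(H^t)}{\eta_\pi^\md}\cdot\Om_b(\pi)\cdot\Om_t(\pi^\vee)\ \Big|\ \Om_\md(\Pi),\]
where $\eta_\pi(H^t)$ is the congruence number of $\pi$ on the top cohomology of $U$.
\end{mainthm}

The theorem needs no self-duality, no freeness, and no condition on the weight, on $S_\partial$ or on class numbers. In the setting of \cite{R1} it takes the following form.

\begin{maincor}\label{B}
Assume in addition that $n=3$, $F=\Q$, and that $\pi$ and the coefficient lattice are self-dual. Then $\Om_\md(\Pi)\sim\Om_5(\Pi,\sigma,-)$. In particular, if $(H=\TT_U)$ holds and $\nu_\pi=\eta_\pi/\eta_\pi^\md$, then
\[\cE(\pi)\cdot\nu_\pi\cdot\Om_2(\pi)\cdot\Om_3(\pi)\ \big|\ \Om_5(\Pi,\sigma,-).\]
\end{maincor}

Self-duality of the lattice is the purpose of the $p$-smallness hypothesis in \cite{R1}, and $\nu_\pi$ is the number produced by the proof given there (see \S\ref{compare}). So the corollary improves Ricoul's divisibility by the factor $\cE(\pi)$.

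\subsection{A counterexample}
The new factor does not by itself contradict \eqref{conj}, because $(H=\TT_U)$ is not known to hold. We obtain an unconditional contradiction by making $\cE(\pi)$ much more divisible than $\eta_\pi$.

\begin{mainthm}\label{C}
Let $A/\Q$ be a semistable elliptic curve of conductor $N_A$. Let $E=\Q(\sqrt d)$, with $d>1$ squarefree, be such that all primes dividing $N_A$ split in $E$. Let $s$ be the number of primes $q\mid d$ with $a_q(A)=0$. Let $p$ be a sufficiently large prime which splits in $E$.

Then there is a constant $C$ such that for every large integer $r$ there is a self-dual representation $\pi_r$ of $U$, with $n=3$ and trivial weight, having the following properties:
\begin{enumerate}
\item it satisfies \textup{(H1)--(H3)} and $p\nmid 6N_{E/\Q}(\n)h_E(\n)D_E$, and $\bar\rho_{\Pi_r}$ is the restriction of $\mathrm{Ad}^0A[p]$;
\item $\ord_p\cE(\pi_r)\ge 2sr$ and $\ord_p\eta_{\pi_r}\le 4r+C$;
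\item for every $p$-integral $\nu$ dividing $\eta_{\pi_r}$,
\[\ord_p\frac{\Om_5(\Pi_r,\sigma,-)}{\nu\cdot\Om_2(\pi_r)\cdot\Om_3(\pi_r)}\ \ge\ (2s-8)r-2C .\]
\end{enumerate}
For every $A$ there are fields $E$ as above with $s\ge5$. Hence the conjecture \eqref{conj} is false.
\end{mainthm}

\subsection{Method}
As in \cite{R1}, we use the Flicker--Rallis cycle and the congruence module argument of \cite{Hi,TU}. We compute the $\Pi$-component of the class of this cycle by comparing the formulas of Flicker, Jacquet--Shalika and Lapid--Mao. The $L$-values cancel. So do the local integrals at all split places, including the archimedean ones, which is why the rank is arbitrary.

Only the places ramified in $E$ require a calculation. We carry it out by the method of Casselman and Shalika \cite{CS}; see \cite{GK} for spherical Whittaker functions on general quasi-split groups. The answer differs from the local value used in \cite{R1}. Remark \ref{discrepancy} explains the discrepancy.

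The representations of Theorem \ref{C} are adjoint lifts of newforms congruent to $A$ modulo $p^r$. We construct them with Ramakrishna's auxiliary primes \cite{Ra}. The device of using a second prime when one prime fails is due to Khare, Larsen and Ramakrishna \cite{KLR}; see also \cite{CP}. The bound for $\eta_\pi$ rests on A'Campo's rigidity theorem \cite{AC} and on Selmer group arguments of the kind found in \cite{MR}.

\subsection{Comments}
Theorem \ref{main} is an equality up to an integer $\kappa$, which measures how far the cycle class is from being primitive. We do not determine $\kappa$. In particular, we neither prove nor disprove the relation obtained by inserting $\cE(\pi)$ in \eqref{conj}. Like \cite{R1}, this paper relies on the endoscopic classification and on the Galois representations constructed from it. For rational period relations over CM fields see \cite{GHL}, and for the classical base change of $\GL_3$ see \cite{R2}.

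\subsection{Outline and notation}
Section 2 defines the periods. Section 3 contains the local calculation. Section 4 proves Theorem \ref{A} and Corollary \ref{B}, and Section 5 proves Theorem \ref{C}.

We fix $\C\simeq\overline\Q_p$ and a large finite extension $\cK/\Q_p$ with integers $\cO$. We write $x\mid y$ if $y/x$ is $p$-integral, and $x\sim y$ if it is a $p$-adic unit. We put $\bar x=\sigma(x)$, and $\chi$ is the quadratic character of $E/F$. We set $G_F=\GL_{n/F}$ and $G_E=\mathrm{Res}_{E/F}\GL_n$. In each group, $N$ is the upper unipotent subgroup.

\section{Middle-degree automorphic periods}

In Sections 2 and 4 we assume (H1)--(H3).

\subsection{Adelic varieties and coefficients}
Above each split place $v$ of $F$, finite or not, choose a place $w$ of $E$. Then $U(F_v)=G_F(F_v)$, $G_E(F_v)=G_F(F_v)^2$ and $\Pi_v=\pi_v\boxtimes\pi_v^\vee$.

For $G_E$ we use the mirahoric level $K_1(\n)$, and for $G_F$ its intersection with $G_F(\A_{F,f})$. For $U$ we use the level of $G_F$ at the split places and $K_v$ at the others. For $G\in\{G_E,G_F,U\}$ call this level $K_G$, and put
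\[Y_G=G(F)\backslash G(\A_F)/K_GK_\infty,\]
where $K_\infty$ is a product of copies of $\mathrm{SO}(n)\R_{>0}$. Put $b=[F:\Q]m(m+1)$ and $t=[F:\Q]m(m+2)$. Then $Y_U$ and $Y_{G_F}$ are oriented orbifolds of dimension $b+t$, and $Y_{G_E}$ has twice that dimension. By (H2) we have $[E(\zeta_p):E]>n$, so $\PGL_n(E)$ has no element of order $p$. Hence Poincar\'e duality holds with coefficients in $\cO$.

Let $\cL$ be any lattice, stable under $\prod_{v\mid\infty}\GL_n(\cO)$, in the algebraic representation for which $\pi_\infty$ is cohomological. Let $\cL^\vee$ be the dual lattice. The centre acts trivially on both, since $\pi$ is unitary. The coefficients for $\pi$, $\pi^\vee$, $\Pi$, $\Pi^\vee$ are respectively $\cL$, $\cL^\vee$, $\cL\boxtimes\cL^\vee$, $\cL^\vee\boxtimes\cL$. Integral cohomology is always taken modulo torsion.

\subsection{Base change and Hecke algebras}
For non-split $v$ and $z\in(\C^\times)^m$, let $I(z)$ be the normalized principal series of $U(F_v)$ induced from $\diag(a_1,\dots,a_n)\mapsto\prod_{i\le m}z_i^{\ord a_i}$, where $\ord$ is the valuation of $E_v$. We use the following facts from \cite{Fl,Mok}.

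\begin{itemize}
\item[(BC1)] A cuspidal representation $\Sigma$ of $\GL_n(\A_E)$ has a non-zero period over $G_F$ if and only if it is a stable base change from $U$. It is then conjugate self-dual. The discrete representations of $U$ with weak base change $\Sigma$ are the members of its global packet, and each member occurs once.
\item[(BC2)] The local packet at a split place is $\{\Sigma_w\}$. At a non-split place it has a $K_v$-spherical member if and only if $\Sigma_v$ is unramified with Satake parameter of the form $(z,1,z^{-1})$. This member is the unique spherical constituent of $I(z)$.
\end{itemize}

We use Hecke operators at the places prime to $p\n$ and unramified in $E/F$. The base change map from the abstract Hecke algebra of $G_E$ to that of $U$ is surjective over $\cO$. This is clear at split places. At inert places, the coefficients of $(X-1)\prod_i(X^2-(z_i+z_i^{-1})X+1)$ generate the ring of symmetric polynomials in the $z_i+z_i^{-1}$.

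Let $\TT_U$ be the image of the Hecke algebra in $\mathrm{End}\,H^\bullet_!(Y_U,\cL)$, localized at $\pi$. It is reduced, because inner cohomology comes from the discrete spectrum. Through adjoint operators it acts on the localization $H^t$ of $H^t_!(Y_U,\cL^\vee)$ at $\pi^\vee$. Let $\m$ be the maximal ideal attached to $\Pi$, and put
\[M=H^{b+t}(Y_{G_E},\cL\boxtimes\cL^\vee)_\m .\]
By (H3) the boundary cohomology vanishes at $\m$; see \cite{Sch} and \cite[Theorem 4.2]{NT}. (The spaces used there are, at neat level, torus bundles over ours. Vanishing descends by the Leray and Hochschild--Serre spectral sequences.) Moreover the residual spectrum has reducible Galois representations. So $M$ is also the localized cohomology with compact support, and $M_\C$ is cuspidal.

Let $M_\TT\subset M$ be the submodule of classes all of whose eigensystems are base changes of eigensystems of $\TT_U$. By the surjectivity above, $M_\TT$ is a $\TT_U$-module.

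\subsection{Normalized Whittaker functions}\label{whit}
Multiplying $d$ by a square, we assume that it is a unit above $p$. Let $\psi_F$ be the standard character of $\A_F/F$, and put $\psi_E(x)=\psi_F(\mathrm{Tr}(\sqrt d\,x))$. Define a character $\psi$ of $N$ by $\psi_E(\sum_{i<n}u_{i,i+1})$ for $G_E$, and by $\psi_E(\sum_{i\le m}u_{i,i+1})$ for $U$. In $U$ one has $\bar u_{i,i+1}=-u_{n-i,n-i+1}$. So at a split place these characters are $\psi_w\boxtimes\psi_w^{-1}$ and $\psi_w$, for one and the same generic character $\psi_w$ of $\GL_n(F_v)$.

A local generic character is called \emph{unramified} if, on each simple root coordinate, the largest ideal on which it is trivial is the set of values taken by that coordinate on the integral matrices in $N$. At each finite $v$ choose a diagonal $a_v$, with middle entry $1$, such that $u\mapsto\psi(a_vua_v^{-1})$ is unramified. We take $a_v=1$ whenever possible, in particular above $p$. For $G_E$ we take $a_v\in G_F(F_v)$; this is possible because the different of $E_v/F_v$ is generated by an element of $\sqrt d\,F_v$. At split places we use the same $a_v$ for $U$.

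Let $W_v^\circ$ be the new vector for the unramified character, with $W_v^\circ(1)=1$. (For $U$ at ramified places, see Proposition \ref{localnorm}.) Put $W_v(g)=W_v^\circ(a_v^{-1}g)$. These functions define the essential vectors of $\pi_f$ and $\Pi_f$. For $\pi^\vee$ and $\Pi^\vee$ we use $\psi^{-1}$, and write $W_v'$. If $\psi$ is conjugated by a rational diagonal matrix, and the archimedean vectors are transported accordingly, the resulting cusp forms change only by units.

\subsection{The periods}\label{periods}
Put $V=H^\bullet(\mathfrak g,K_\infty;\pi_\infty\otimes\cL_\C)$ and $V'=H^\bullet(\mathfrak g,K_\infty;\pi_\infty^\vee\otimes\cL^\vee_\C)$, using the Whittaker models for $\psi$ and $\psi^{-1}$. These spaces lie in degrees $[b,t]$ and are one-dimensional in degrees $b$ and $t$ \cite[Lemme 3.14]{Cl}.

For a local field $k$, let $P_n\subset\GL_n$ be the mirabolic subgroup. On dual unitary Whittaker models there is the non-degenerate invariant pairing
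\[[W,W']=\int_{N(k)\backslash P_n(k)}WW' .\]
With the exterior product and a fixed invariant volume form, it induces a perfect pairing $B:V^i\times V'^{\,b+t-i}\to\C$ \cite[Chapter I]{BW}. Choose generators $x_b\in V^b$ and $x'_t\in V'^{\,t}$, and put $B_0=B(x_b,x'_t)\ne0$. For $n=3$ we take the generators used in \cite{R1}. In general, both sides of Theorem \ref{A} scale in the same way with this choice.

The archimedean cohomologies of $\Pi$ and $\Pi^\vee$ are $V\otimes V'$ and $V'\otimes V$. They are perfectly paired by $B\otimes B$, with the usual signs. View $B$ as a linear form on $(V'\otimes V)^{b+t}$, and define $\mathfrak D\in(V\otimes V')^{b+t}$ by
\[(B\otimes B)(\mathfrak D,y)=B(y)\qquad\text{for all }y\in(V'\otimes V)^{b+t}.\]
In terms of dual homogeneous bases, $\mathfrak D=\sum\pm x\otimes x^*$. So for a suitable sign,
\[[\Pi_\infty]:=\pm B_0\mathfrak D\]
has K\"unneth component $x_b\otimes x'_t$ in bidegree $(b,t)$.

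Tensoring $x_b$, $x'_t$ and $[\Pi_\infty]$ with the essential vectors gives cuspidal classes $\delta^b(\pi)$, $\delta^t(\pi^\vee)$ and $\delta(\Pi)$. By (BC1) and (BC2), the first two span their Hecke eigenspaces in inner cohomology, so their lines are defined over $\cK$. Proposition \ref{cycle} will show the same for $\delta(\Pi)$. Let $\xi_b$, $\xi_t$, $\xi$ generate the integral classes on these three lines. The periods are defined by
\[\delta^b(\pi)=\Om_b(\pi)\xi_b,\qquad \delta^t(\pi^\vee)=\Om_t(\pi^\vee)\xi_t,\qquad \delta(\Pi)=\Om_\md(\Pi)\xi .\]

Let $\pr_\pi\in\TT_U\otimes\cK$ be the idempotent of $\pi$. The number $\eta_\pi$ generates the ideal $\{x\in\cO:x\,\pr_\pi\in\TT_U\}$. The other two congruence numbers are defined by
\[\pr_\pi H^t=\eta_\pi(H^t)^{-1}\cO\xi_t,\qquad \cK\xi\cap\pr_\pi M_\TT=(\eta_\pi^\md)^{-1}\cO\xi .\]
Both are integral. Both divide $\eta_\pi$, because $H^t$ and $M_\TT$ are $\TT_U$-modules.

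\section{The Lapid--Mao factor at ramified places}

In this section $v\nmid p$ is ramified in $E$, and may be dyadic. Let $q$ be the order of the residue field, $\varpi$ a uniformizer of $E_v$, and $K=K_v$. Let $\epsilon\in\{0,1\}$ be the parity of $\ord_v(d)=\ord(\sqrt d)$. We take $\psi$ unramified and $\vol(N\cap K)=1$.

\subsection{The Jacquet integral}
A primitive isotropic vector has a unit coordinate other than the middle one. So $K$ is transitive on isotropic lines, and by induction on isotropic flags. Hence $I(z)^K$ is spanned by a function $f_z$ with $f_z(1)=1$. Put
\[\cJ(z;g)=\int_N f_z(J_nug)\psi^{-1}(u)\,du,\qquad \cJ(z)=\cJ(z;1).\]
The integral stabilizes on large compact open subgroups, uniformly in $z$ \cite[\S2]{CS}. So it is a Laurent polynomial in $z$.

\begin{lemma}\label{rankone}
If $n=3$, then $\cJ(z)=(1-z/q)(1+z)^\epsilon$.
\end{lemma}

\begin{proof}
An element of $N$ is determined by its first row $(1,x,y)$, subject to $y+\bar y+x\bar x=0$. Put $\lambda=-\varpi/(\varpi-\bar\varpi)$. Then $\lambda+\bar\lambda=-1$ and $\ord\lambda\le0$. Since $\varpi-\bar\varpi\in\sqrt d\,F_v$, we have $\ord\lambda\equiv\epsilon+1\pmod 2$.

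Write $y=\lambda x\bar x+y'\sqrt d$ with $y'\in F_v$. The two terms have valuations of opposite parity. So, for $j\ge0$, the subgroup $N_j=\{\ord y\ge-j\}$ is defined by the two separate conditions
\[\ord\lambda+2\ord x\ge-j,\qquad \ord(y'\sqrt d)\ge-j .\]
We have $N_0=N\cap K$. From $N_{j-1}$ to $N_j$ exactly one of the two ranges grows, with index $q$. It is the range of $x$ precisely when $j\equiv\epsilon+1\pmod2$. Thus $\vol(N_j)=q^j$, and $\psi$ is trivial on $N_j$ if and only if $j\le\epsilon$.

The last row of $J_3u$ is $(1,x,y)$, and $|x|\le\max(1,|y|)$. Therefore, for small $|z|$,
\[f_z(J_3u)=(z/q)^{\max(0,-\ord y)}=(1-z/q)\sum_{j\ge0}(z/q)^j\,\mathbf 1_{N_j}(u).\]
Integration gives $(1-z/q)\sum_{j=0}^{\epsilon}z^j$.
\end{proof}

\begin{prop}\label{jacquet}
For every odd $n$,
\[\cJ(z)=\Delta(z):=\prod_{i<j}\Bigl(1-\frac{z_i}{qz_j}\Bigr)\Bigl(1-\frac{z_iz_j}{q}\Bigr)\prod_i\Bigl(1-\frac{z_i}q\Bigr)(1+z_i)^\epsilon .\]
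For every $g$, the quotient $\cJ(z;g)/\Delta(z)$ is a Laurent polynomial with $p$-integral coefficients.
\end{prop}

\begin{proof}
Let $\tau$ be a simple reflection. Its intertwining operator multiplies both the spherical vector and the Jacquet functional by scalars. These scalars are the same as in the corresponding Levi subgroup of semisimple rank one (\cite[\S4]{CS}, \cite[\S3]{Sh}). So $\cJ(\tau z;g)/\cJ(z;g)$ equals the analogous ratio for that Levi subgroup.

The rank one integral is $1-z_i/(qz_{i+1})$ for $\GL_2(E_v)$, and is given by Lemma \ref{rankone} for the last root. The reflection $\tau$ permutes the remaining factors of $\Delta$. Hence $\Phi_g=\cJ(\cdot\,;g)/\Delta$ is invariant under the Weyl group.

In particular $\Phi_g(z)=\Phi_g(z^{-1})$. So the polar divisor of $\Phi_g$ is contained in the divisors of both $\Delta(z)$ and $\Delta(z^{-1})$. This leaves only simple poles along $z_i=-1$, when $\epsilon=1$. In that case the functional equation for $\tau:z_m\mapsto z_m^{-1}$ reads
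\[z_m(1-z_m/q)\,\cJ(\tau z;g)=(1-1/(qz_m))\,\cJ(z;g).\]
It shows that $\cJ(z;g)$ vanishes along $z_m=-1$. By symmetry, $\Phi_g$ is a Laurent polynomial.

Put $X_i=z_i/z_{i+1}$ for $i<m$, and $X_m=z_m$. Then $\Delta$ is a polynomial in the $X_i$ over $\Z[1/q]$, with constant term $1$. The coefficients of $\cJ(z;g)$ are $p$-integral, so those of $\Phi_g$ are too.

Finally, $f_z(J_nu)$ depends on $z$ through $\prod X_i^{k_i}$, where $q^{k_i}\ge1$ is the largest absolute value of an $i\times i$ minor of the first $i$ rows of $u$. All the $k_i$ vanish exactly when the first $m$ rows are integral, that is, when $u\in K$. So $\Phi_1$ is a polynomial in the $X_i$ with constant term $1$. Being invariant under inversion, it equals $1$.
\end{proof}

\subsection{The norm of the spherical vector}
For a generic representation, normalize the invariant pairing of its Whittaker model with that of its dual by
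\begin{equation}\label{LMnorm}
\int_N^{\mathrm{st}}\langle uW,W'\rangle_v\,\psi^{-1}(u)\,du=W(1)W'(1).
\end{equation}
This is possible by \cite[Proposition 2.3]{LM}, and by \cite[\S2.5]{LM} at archimedean places. Let $\bar K$ be the image of $K$ modulo the centre. Its volume is taken for the measure of an invariant differential form.

\begin{prop}\label{localnorm}
Let $\pi_v$ be the spherical constituent of $I(z)$, where $q^{-1/2}<|z_i|<q^{1/2}$, and put $\gamma=\diag(z,1,z^{-1})$. Then $\pi_v$ is generic unless $\epsilon=1$ and $\det(1+\gamma)=0$, in which case it is not. If it is generic, its spherical Whittaker function is non-zero at $1$, and
\[\vol(\bar K)^{-1}\langle W^\circ,W'^{\circ}\rangle_v\sim\det(1+\gamma)^{-\epsilon}\cdot\det(1-q^{-1}\wedge^2\gamma)^{-1}.\]
\end{prop}

\begin{proof}
Pair $I(z)$ with $I(z^{-1})$ by $(f,f')=\int_Nf(J_nu)f'(J_nu)\,du$. The zonal spherical function of $\pi_v$ is $\omega(g)=(gf_z,f_{z^{-1}})/(f_z,f_{z^{-1}})$. By \cite[Proposition 2.8]{LM}, the stable Fourier coefficient of $(uf,f')$ is the product of the two Jacquet integrals. Thus
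\[\int_N^{\mathrm{st}}\omega(u)\psi^{-1}(u)\,du=\frac{\Delta(z)\Delta(z^{-1})}{(f_z,f_{z^{-1}})}.\]
The diagonal torus modulo the centre is $(E_v^\times)^m$. Integrating over the big Bruhat cell therefore gives $\vol(\bar K)\sim(1-q^{-1})^m(f_z,f_{z^{-1}})$. Also
\[(1-q^{-1})^m\Delta(z)\Delta(z^{-1})=\det(1-q^{-1}\wedge^2\gamma)\cdot\bigl(\tfrac12\det(1+\gamma)\bigr)^\epsilon .\]
Outside the exceptional case this is non-zero. So $\pi_v$ is generic, and \eqref{LMnorm} gives the other assertions.

In the exceptional case we may assume $z_m=-1$. By Proposition \ref{jacquet}, the Jacquet functional vanishes on the submodule generated by $f_z$. The twisted Jacquet functor is exact and is one-dimensional on $I(z)$. So this submodule, and hence its quotient $\pi_v$, is not generic.
\end{proof}

Under (H1) the bound on $z$ holds, because $\Pi_v$ is unitary and generic. So $\cE(\pi)\neq0$. It is $p$-integral because the Hecke eigenvalues of $\Pi$ are.

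\begin{remark}\label{discrepancy}
For $n=3$, \cite[\S3.2]{R1} uses the value $\cJ(z)=1-z/q$ at every ramified place. When $\epsilon=1$, that value belongs to the other class of special maximal compact subgroups: in the proof of Lemma \ref{rankone}, replace $N_0$ by $N_1$. For the subgroup $K_v$ which defines the periods in \cite{R1}, the factor $1+z$ is present. Accordingly, the constant $u_{E/F}$ of \cite[Theorem D]{R1} is $\cE(\pi)^{-1}$ up to a unit, rather than $1$.

Here is an independent check, for odd $q$. The representation $I(-1)$ has two constituents, each with a line of Iwahori-fixed vectors. One is $K$-spherical. The other contains the Steinberg representation of the quotient $\mathrm O_3(\FF_q)$ of $K$. Since $\psi$ has a conjugate which induces a generic character for this finite group, the second constituent is the generic one. Hence $\cJ(-1)=0$.
\end{remark}

\begin{remark}
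One might normalize the spherical vector by its value at $1$ for a character of another conductor. This divides our vector by a value of $W^\circ$, which is $p$-integral by Proposition \ref{jacquet}. Theorems \ref{A} and \ref{C} and Corollary \ref{B} then hold a fortiori.
\end{remark}

\section{A divisibility of automorphic periods}

\subsection{Three period formulas}
On each algebraic group we use the local measures defined by $\psi_F$ and by an $F$-rational invariant form which is an integral generator above $p$. Changing the form, or transporting it through $U_{/E}\simeq\GL_{n/E}$, multiplies each local measure by a $p$-adic unit. The same is true of the effect of the translations $a_v$ on the integrals below.

For finite $v$, let $\bar K_{G,v}$ be the image of the level group modulo the centre. Using the normalized Whittaker functions of $\Pi$ and $\Pi^\vee$, and of $\pi$ and $\pi^\vee$ in the last case, put
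\[C_{G_E,v}=\frac{[W_v,W_v']}{\vol\bar K_{G_E,v}},\qquad
C_{G_F,v}=\frac{\int_{N(F_v)\backslash P_n(F_v)}W'_v}{\vol\bar K_{G_F,v}},\qquad
C_{U,v}=\frac{\langle W_v,W'_v\rangle_v}{\vol\bar K_{U,v}} .\]
If $E/F$ and $\pi$ are unramified at $v$, these numbers are the values at $1$ of
\begin{equation}\label{unram}
\frac{L_v(\Pi\times\Pi^\vee,\cdot)}{\zeta_{E,v}},\qquad\frac{L_v(\Pi,\As^+,\cdot)}{\zeta_{F,v}},\qquad\frac{L_v(\Pi,\As^-,\cdot)}{L_v(\chi,\cdot)},
\end{equation}
up to units, and exactly for almost all $v$. See \cite[\S3]{Zh} and \cite[Proposition 2.14]{LM}. Define $C_G=\prod_{v<\infty}C_{G,v}$ by analytic continuation of the corresponding ratios of partial $L$-functions. These ratios are finite and non-zero at $1$.

Let $Z_G$ be the centre of $G$, and let $h_G$ be the order of $Z_G(F)\backslash Z_G(\A_F)/(Z_G(\A_F)\cap K_GK_\infty)$.

\begin{lemma}\label{cancel}
The numbers $C_G$ are non-zero, and $h_{G_E}C_{G_E}\sim\cE(\pi)\cdot h_{G_F}C_{G_F}\cdot h_UC_U$.
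\end{lemma}

\begin{proof}
Consider the product map $Z_{G_F}\times Z_U\to Z_{G_E}$ and the map $x\mapsto(x\bar x,x/\bar x)$ in the other direction. They respect the levels, and both composites are the squaring map. So $h_{G_E}\sim h_{G_F}h_U$.

In \eqref{unram}, the first expression is the product of the other two. This deals with almost all places, including the inert ones.

Let $v$ be split, and let $W,W'$ be the normalized new vectors of $\pi_v,\pi_v^\vee$. Put $x=[W,W']/\vol\bar K_{G_F,v}$. It is non-zero, since the two lines of new vectors are in duality. From $\Pi_v=\pi_v\boxtimes\pi_v^\vee$ we get $C_{G_E,v}\sim x^2$ and $C_{G_F,v}\sim x$. For $\GL_n$, the pairing $[\ ,\ ]$ satisfies \eqref{LMnorm} \cite[Lemma 4.4]{LM}. So $C_{U,v}\sim x$.

Let $v$ be ramified, and put $\gamma=\gamma_v$. Let $\lambda$ run over the partitions with at most $n-1$ parts, and let $s_\lambda$ be the Schur polynomial. By Shintani's formula, the integrals in $C_{G_E,v}$ and $C_{G_F,v}$ are, up to units, $\prod_{i=1}^{n-1}(1-q^{-i})$ times
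\[\sum_\lambda s_\lambda(\gamma)^2q^{-|\lambda|}=\frac{1-q^{-n}}{\det(1-q^{-1}\gamma\otimes\gamma)},\qquad
\sum_\lambda s_{2\lambda}(\gamma)q^{-|\lambda|}=\frac{1-q^{-n}}{\det(1-q^{-1}\Sym^2\gamma)} .\]
These are the identities of Cauchy and Littlewood, with $\det\gamma=1$ and $\gamma$ conjugate to $\gamma^{-1}$. Both volumes are $\prod_{i=2}^n(1-q^{-i})$ up to units. So $C_{G_E,v}/C_{G_F,v}\sim\det(1-q^{-1}\wedge^2\gamma)^{-1}$. By Proposition \ref{localnorm}, this is $\det(1+\gamma)^\epsilon C_{U,v}$ up to a unit.
\end{proof}

We now quote three global formulas, for cusp forms with factorizable Whittaker functions. All integrals are over $Z_G(\A_F)G(F)\backslash G(\A_F)$, and the products over all places are regularized as above. Each formula holds up to powers of $2$, of $n$ and of $D_E^{1/2}$, $D_F^{1/2}$.
\begin{itemize}
\item The Petersson pairing on $\Pi\times\Pi^\vee$ is $\prod_v[W_v,W'_v]$ (Jacquet--Shalika; \cite[Proposition 3.1]{Zh}).
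\item The period over $G_F$ on $\Pi^\vee$ is $\prod_v\int_{N(F_v)\backslash P_n(F_v)}W'_v$ (\cite{Fl}; \cite[Proposition 3.2]{Zh}).
\item The Petersson pairing on $\pi\times\pi^\vee$ is $\prod_v\langle W_v,W'_v\rangle_v$ (conjectured in \cite{LM}, proved in \cite{BPC,Mo}).
\end{itemize}

Let $c_\infty$ be the ratio of two measures on $\PGL_n(F_\infty)$: the one given by the volume form in $B$ and the probability measure on the maximal compact subgroup, and the one fixed above. The map from $Y_G$ to its quotient by $Z_G(\A_F)$ has generic degree $h_G$. So integrating a centrally invariant form of top degree over $Y_G$ multiplies the adelic integral by $h_G\vol(\bar K_G)^{-1}c_\infty$. For $G_E$, the constant $c_\infty$ is replaced by $c_\infty^2$.

The archimedean places are split, so all the archimedean factors are given by $[\ ,\ ]$, again by \cite[Lemma 4.4]{LM}. Write $\delta(x)$ and $\delta'(y)$ for the classes attached to the essential vectors of $\Pi$ and $\Pi^\vee$ and to archimedean classes $x,y$ of degree $b+t$. Cusp forms decrease rapidly, so they compute cup products and cycle integrals. Up to units independent of $x$ and $y$, we obtain
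\begin{equation}\label{three}
\begin{aligned}
\langle\delta(x),\delta'(y)\rangle&=c_\infty^2h_{G_E}C_{G_E}\,(B\otimes B)(x,y),\\
\textstyle\int_{Y_{G_F}}\delta'(y)&=c_\infty h_{G_F}C_{G_F}\,B(y),\\
\langle\delta^b(\pi),\delta^t(\pi^\vee)\rangle&=c_\infty h_UC_U\,B_0 .
\end{aligned}
\end{equation}

\subsection{The class of the Flicker--Rallis cycle}
The map $Y_{G_F}\to Y_{G_E}$ is proper. Restriction, the contraction $\cL^\vee\otimes\cL\to\cO$ and integration define an $\cO$-valued linear form on $H^{b+t}_c(Y_{G_E},\cL^\vee\boxtimes\cL)$. By Poincar\'e duality, this form is the cup product with an integral class. Let $\mathcal Z\in M$ be the localization of that class at $\m$.

\begin{prop}\label{cycle}
The class $\mathcal Z$ lies in $M_\TT$. Up to a unit,
\[\pr_\pi\mathcal Z=\frac{\delta(\Pi)}{\cE(\pi)\,\langle\delta^b(\pi),\delta^t(\pi^\vee)\rangle}.\]
In particular, the line $\C\,\delta(\Pi)$ is defined over $\cK$.
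\end{prop}

\begin{proof}
Suppose that $\mathcal Z$ has a non-zero component at a cuspidal representation $\Sigma$. Then $\Sigma^\vee$ has a non-zero period over $G_F$, and hence so does its complex conjugate $\Sigma$. By (BC1), $\Sigma$ is a stable base change.

At a non-split place, the Satake parameter of $\Sigma$ is conjugate to its inverse, so it has determinant $\pm1$. The central characters of $\Sigma$ and $\Pi$ have finite order. They are congruent at almost all places, hence at all places. So the determinant is $1$, and the parameter has the form $(z,1,z^{-1})$.

By (BC1) and (BC2), $\Sigma$ is the base change of a discrete representation of $U$ of level $K_U$ which is cohomological for $\cL$. That representation is tempered at infinity, hence cuspidal by Wallach's theorem. So its eigensystem belongs to $\TT_U$. This proves $\mathcal Z\in M_\TT$.

The first two lines of \eqref{three} and the definition of $\mathfrak D$ give, up to a unit,
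\[\pr_\pi\mathcal Z=\frac{h_{G_F}C_{G_F}}{c_\infty h_{G_E}C_{G_E}}\,\delta(\mathfrak D).\]
By Lemma \ref{cancel}, this is $\delta(\Pi)/(\cE(\pi)c_\infty h_UC_UB_0)$ up to a unit. The third line of \eqref{three} finishes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Define $\kappa$ by $\pr_\pi\mathcal Z=\kappa\,(\eta^\md_\pi)^{-1}\xi$. Then $\kappa\in\cO$, and
\[\Om_\md(\Pi)\sim\kappa\cdot\cE(\pi)\cdot\frac{\langle\xi_b,\xi_t\rangle}{\eta_\pi^\md}\cdot\Om_b(\pi)\cdot\Om_t(\pi^\vee).\]
Moreover $\eta_\pi(H^t)$ divides $\langle\xi_b,\xi_t\rangle$. In particular, Theorem \ref{A} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{cycle}, $\pr_\pi\mathcal Z$ lies in $\cK\xi\cap\pr_\pi M_\TT$. So $\kappa\in\cO$. Substituting the definitions of the periods in that proposition gives the formula.

Write $\xi_t=\eta_\pi(H^t)\pr_\pi y$ with $y\in H^t$. Then $\langle\xi_b,\xi_t\rangle=\eta_\pi(H^t)\langle\xi_b,y\rangle$. The cup product on inner cohomology is $\cO$-valued, whether or not it is perfect, so $\langle\xi_b,y\rangle\in\cO$.
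\end{proof}

\subsection{Comparison with the $\sigma$-periods}\label{compare}

\begin{proof}[Proof of Corollary \ref{B}]
The involution $\sigma$ fixes $Y_{G_F}$ pointwise. It preserves the contraction on $\cL\otimes\cL$, which is symmetric. It reverses the orientation of $Y_{G_E}$, because it exchanges two factors of dimension $5$. Hence $\sigma\mathcal Z=-\mathcal Z$.

So $\delta(\Pi)$ spans the $(-1)$-eigenline in the two-dimensional $\Pi$-part of $M_\C$. The class which defines $\Om_5(\Pi,\sigma,-)$ in \cite{R1} is $(1-\sigma)\delta(x_2\otimes x'_3)$. It lies on the same line and has the same component in bidegree $(2,3)$. The two classes are therefore equal, and so are the periods. Finally, $(H=\TT_U)$ gives $\eta_\pi(H^3)\sim\eta_\pi$.
\end{proof}

Poincar\'e duality identifies $M[-]$ with $M^*[+]$. So in the notation of \cite{R1} we have $\eta_\pi^\md=\eta_\pi(M^*_\TT)[+]$, which is the number occurring in the proof of the main theorem there. Theorem \ref{C} allows every divisor of $\eta_\pi$, so it does not depend on this sign convention.

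\section{Failure of the reciprocal divisibility}

We keep the notation of Theorem \ref{C}. Let $\Sigma_0$ be the set of primes $q\mid d$ with $a_q(A)=0$. Let $S$ be the set of primes dividing $pN_AD_E$. Let $\rho_0:\Gamma_\Q\to\GL_2(\Z_p)$ be the Tate module of $A$, where $\Gamma_k$ denotes the absolute Galois group of $k$.

\subsection{Selmer groups}\label{selmer}
For a representation $\rho$ of rank two, put
\[T_1(\rho)=\Sym^2\rho\otimes{\det}^{-1},\qquad T_2(\rho)=\Sym^4\rho\otimes{\det}^{-2}\otimes\chi .\]
These modules are self-dual. Write $T_j=T_j(\rho_0)$ and $\bar T_j=T_j/p$.

Let $X$ be $T_j(\rho)/p^k$ or $T_j(\rho)\otimes\Q_p/\Z_p$, and let $Q$ be a finite set of primes disjoint from $S$. We write $H^1_Q(X)\subset H^1(\Q,X)$ for the classes which are unramified outside $S\cup Q$ and lie in $H^1_f$ at $p$. All our $\rho$ are flat at $p$, and $p\ge11$. So by Fontaine--Laffaille theory, the condition at $p$ for $T_j(\rho)/p^k$ depends only on $\rho$ modulo $p^k$ \cite[Lemma 4.5]{BK}.

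We take $p\ge11$, split in $E$, and so large that the following hold.
\begin{itemize}
\item[(a)] $p\nmid N_AD_Eh_E\prod_{q\mid N_A}(q-1)$, and $\rho_0$ is surjective.
\item[(b)] $H^0(\Q_q,\bar T_j(1))=0$ for all $q\mid N_AD_E$ and $j=1,2$.
\item[(c)] $H^1_\emptyset(\bar T_1)=0$.
\end{itemize}
Condition (a) holds for large $p$ by Serre's theorem, as $A$ has no complex multiplication. Condition (b) follows from the Hasse bound at good primes and from the Tate parametrization at bad ones.

The group in (c) is the tangent space of a deformation ring. By Wiles and Taylor--Wiles \cite[Theorem 3.42]{DDT}, this ring is the Hecke algebra of the weight two newforms congruent to $A$ whose level divides $(N_AD_E)^2$. For large $p$ it is $\Z_p$, which gives (c).

We use two results of A'Campo \cite{AC}: the corollary on elliptic curves stated in his introduction, and his Theorem 4.3.3.
\begin{itemize}
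\item[(A1)] For $p>7$ with $\rho_0$ surjective, the geometric Selmer group $H^1_g(\Gamma_{E,S},\mathrm{ad}\,\Sym^2\rho_0\otimes\Q_p)$ vanishes.
\item[(A2)] Let $\Sigma$ be a cohomological cuspidal representation of $\GL_3(\A_E)$, unramified above $p$. If $\bar\rho_\Sigma$ is absolutely irreducible and decomposed generic, then $\rho_\Sigma$ is crystalline with the expected Hodge--Tate weights.
\end{itemize}
By (A1), the group $H^1_\emptyset(T_2\otimes\Q_p/\Z_p)$ is finite. Let $p^C$ be its order and put $c=C+1$. From now on $r\ge c$.

\subsection{Auxiliary primes}
Fix an integer $a$ which is a primitive root modulo $p$, and put
\[g_r=\diag\bigl(a(1+p^r),(1+p^r)^{-1}\bigr)\in\GL_2(\Z/p^{r+1}).\]
An \emph{admissible prime} is a prime $\ell\notin S$, split in $E$, together with a Frobenius element $\Fr_\ell$ such that $\rho_0(\Fr_\ell)\equiv g_r$. Then $\ell\equiv a\pmod{p^{r+1}}$. For $k\le r$, the restriction of $T_j/p^k$ to $\Gamma_{\Q_\ell}$ is $\bigoplus_{|i|\le j}\Z/p^k(i)$. Only $i=0$ and $i=1$ contribute to cohomology, so
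\[H^1(\Q_\ell,T_j/p^k)=H^1_{\mathrm{ur}}\oplus H^1_{\mathrm{tr}},\]
with both summands free of rank one over $\Z/p^k$. The Tate dual has a similar decomposition. Its unramified part pairs perfectly with $H^1_{\mathrm{tr}}$.

For a set $Q$ of admissible primes, let $\Sel_Q\subset H^1_Q$ consist of the classes which lie in $H^1_{\mathrm{tr}}$ at every $\ell\in Q$. Let $\Sel_Q^*$ be the dual Selmer group. The Greenberg--Wiles formula \cite[\S2.3]{DDT} gives
\begin{equation}\label{GW}
\#\Sel_Q^*(T_j/p^k)=p^{(j-1)k}\,\#\Sel_Q(T_j/p^k)\qquad(k\le r).
\end{equation}
Indeed the local terms are $p^{jk}$ at $p$ and $p^{-(2j-1)k}$ at infinity. They are $1$ elsewhere, by (b).

We need three families of classes.

\emph{The classes $x_Q$.} The order of $\Sel_Q(T_2/p^k)$ does not decrease with $k$. So by \eqref{GW}, the order of $\Sel_Q^*(T_2/p^k)$ increases strictly. The dual local conditions are cartesian in the sense of \cite{MR}. At $p$ this holds because $H^1_f$ is saturated, at the other primes of $S$ by (b), and at $Q$ by inspection. So a class in $\Sel_Q^*(T_2/p^c)$ with zero reduction modulo $p$ comes from $\Sel_Q^*(T_2/p^{c-1})$. Hence there is $x_Q\in\Sel_Q^*(T_2/p^c)$ whose reduction $\bar x_Q\in H^1(\Q,\bar T_2(1))$ is non-zero.

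\emph{The classes $h_\ell$.} By (c) and \eqref{GW}, $\Sel^*_\emptyset(\bar T_1)=0$. By Poitou--Tate duality, $H^1_{\{\ell\}}(\bar T_1)$ is spanned by one class $h_\ell$, which is ramified at $\ell$. The $h_\ell$ with $\ell\in Q$ form a basis of $H^1_Q(\bar T_1)$.

Identify $\bar T_1$ with $\mathfrak{sl}_2(\FF_p)$. For admissible $\ell$, define $u_\ell(h)\in\FF_p$ by requiring that the unramified component of $h$ send $\Fr_\ell$ to $u_\ell(h)\diag(1,-1)$. For $q\in\Sigma_0$, the group $H^1(\Q_q,\bar T_1)$ is unramified by (b), and it is one-dimensional. Put $u_q(h)=\mathrm{tr}(h(\Fr_q)\bar\rho_0(\Fr_q))$. This linear form is non-zero, because $\bar\rho_0(\Fr_q)$ has trace $0$ and its square has trace $-2q$.

\emph{The classes $\phi_v$.} Let $v$ be admissible or in $\Sigma_0$. Replace the local condition for $\bar T_1$ at $v$ by zero. The dual Selmer group becomes one-dimensional, spanned by a class $\phi_v\in H^1(\Q,\bar T_1(1))$ ramified at $v$. These classes are linearly independent, since $\phi_v$ is unramified at all the other such primes. We scale $\phi_v$ so that pairing with it is $u_v$ on $H^1_{\mathrm{ur}}(\Q_v,\bar T_1)$.

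For $X\in\{\bar T_1,\bar T_1(1),\bar T_2(1)\}$, identify $X/(g_r-1)X$ with $\FF_p$. A class $x$ unramified at an admissible prime $\ell$ then has a value $x(\ell)\in\FF_p$ at $\Fr_\ell$. In the reciprocity law for $h_\ell$ and $\phi_v$, only $\ell$ and $v$ contribute. So we can scale $h_\ell$ in such a way that
\begin{equation}\label{recip}
u_v(h_\ell)=\phi_v(\ell)\qquad\text{for all }v\ne\ell .
\end{equation}

\begin{lemma}\label{cheb}
Take finite linearly independent families in $H^1(\Q,\bar T_1(1))$ and in $H^1(\Q,\bar T_2(1))$, and at most one class $h_{\ell'}$. Then there are infinitely many admissible primes at which these classes take any prescribed values.
\end{lemma}

\begin{proof}
Let $E_r=E(A[p^{r+1}])$. Its Galois group over $\Q$ is $\GL_2(\Z/p^{r+1})\times\mathrm{Gal}(E/\Q)$, since $D_E$ is prime to $pN_A$. The three modules are absolutely irreducible and pairwise non-isomorphic.

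The centre acts non-trivially on the two twisted modules, so restriction to $\Gamma_{E_r}$ is injective on their $H^1$. The restriction of $h_{\ell'}$ is non-zero, because it is ramified at $\ell'$. By Schur's lemma, the given classes jointly map $\Gamma_{E_r}$ onto the direct sum of their coefficient modules. Multiply a lift of $(g_r,1)$ by a suitable element of $\Gamma_{E_r}$, and apply Chebotarev's theorem.
\end{proof}

\begin{prop}\label{aux}
There is a set $Q$ of one or two admissible primes such that:
\begin{enumerate}
\item $\Sel_Q(\bar T_1)=0$;
\item the unique $h\in H^1_Q(\bar T_1)$ with $u_\ell(h)=-1$ for all $\ell\in Q$ is ramified at every $\ell\in Q$, and $u_q(h)\ne0$ for all $q\in\Sigma_0$;
\item $\Sel_Q(T_2/p^c)\subset\Sel_\emptyset(T_2/p^c)$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $\ell\notin Q'$ is admissible and $\bar x_{Q'}(\ell)\ne0$. Then $x_{Q'}$ generates the unramified cohomology at $\ell$. By reciprocity, every class in $\Sel_{Q'\cup\{\ell\}}(T_2/p^c)$ is trivial at $\ell$. So
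\begin{equation}\label{shrink}
\Sel_{Q'\cup\{\ell\}}(T_2/p^c)\subset\Sel_{Q'}(T_2/p^c).
\end{equation}

Let $\mathcal P$ be the set of admissible $\ell$ with $\bar x_\emptyset(\ell)\ne0$ and $\phi_q(\ell)=1$ for all $q\in\Sigma_0$. It is infinite by Lemma \ref{cheb}. By \eqref{recip}, $u_q(h_\ell)=1$ for $\ell\in\mathcal P$ and $q\in\Sigma_0$.

If $u_\ell(h_\ell)\ne0$ for some $\ell\in\mathcal P$, take $Q=\{\ell\}$. Then $h$ is a non-zero multiple of $h_\ell$, and (1)--(3) hold.

Otherwise $u_\ell(h_\ell)=0$ for all $\ell\in\mathcal P$. Fix $\ell_1\in\mathcal P$. By Lemma \ref{cheb}, there is $\ell_2\in\mathcal P$ with
\[\phi_{\ell_1}(\ell_2)=1,\qquad u_{\ell_2}(h_{\ell_1})=1,\qquad \bar x_{\{\ell_1\}}(\ell_2)\ne0 .\]
(If $\bar x_{\{\ell_1\}}$ is proportional to $\bar x_\emptyset$, the last condition is automatic.) Take $Q=\{\ell_1,\ell_2\}$. By \eqref{recip}, the matrix $(u_{\ell_i}(h_{\ell_j}))$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This gives (1). It also gives $h=-h_{\ell_1}-h_{\ell_2}$, so $u_q(h)=-2$ and (2) holds. Two applications of \eqref{shrink} give (3).
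\end{proof}

\subsection{Construction of $\pi_r$}\label{construct}
Fix $Q$ as in Proposition \ref{aux}.

\begin{prop}\label{newform}
There is a newform $f$ of weight two and trivial character, of level dividing $N_A\prod_{\ell\in Q}\ell$ and new at $Q$, with the following properties. Its Galois representation $\rho_f$ is defined over $\Z_p$ and congruent to $\rho_0$ modulo $p^r$. Modulo $p^{r+1}$, it is ramified at every $\ell\in Q$. Finally, $\ord_pa_q(f)=r$ for all $q\in\Sigma_0$.
\end{prop}

\begin{proof}
For $\ell\in Q$ we have $a_\ell(A)\equiv\ell+1\pmod p$. The level raising theorem of Diamond and Taylor \cite[Theorem A]{DT} gives a newform $f$ of weight two and of the stated level, special at $Q$, with $\bar\rho_f\simeq\bar\rho_0$. Its character has $p$-power order, so it is trivial by (a) and because $\ell\not\equiv1\pmod p$. As $\ell\not\equiv-1\pmod p$, the restriction of $\rho_f$ to $\Gamma_{\Q_\ell}$ is an extension of the trivial character by the cyclotomic character.

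Consider the deformations of $\bar\rho_0$ which have cyclotomic determinant, are unramified outside $S\cup Q$, are flat at $p$, and have this shape at $Q$. The tangent space of this problem is $\Sel_Q(\bar T_1)=0$ (see \cite{Ra}). So its universal ring is a quotient of $\Z_p$. Since $\rho_f$ is a point, the ring is $\Z_p$. The reduction of $\rho_0$ modulo $p^r$ is also a point, so $\rho_f\equiv\rho_0\pmod{p^r}$.

Write $\rho_f\equiv(1+p^rh)\rho_0\pmod{p^{r+1}}$, with $h\in H^1_Q(\bar T_1)$. For $\ell\in Q$, the eigenvalues of $\rho_f(\Fr_\ell)$ are $\ell$ and $1$. Comparison with $g_r$ gives $u_\ell(h)=-1$. So $h$ is the class in Proposition \ref{aux}(2). It is ramified at $Q$, and for $q\in\Sigma_0$ we have $a_q(f)\equiv p^ru_q(h)\not\equiv0\pmod{p^{r+1}}$.
\end{proof}

Take $r$ so large that $p^r\nmid a_q(A)$ for the primes $q\mid d$ outside $\Sigma_0$. Then $a_q(f)\ne0$ for all $q\mid d$.

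Let $\Pi=\Pi_r$ be the base change to $E$ of the Gelbart--Jacquet adjoint lift of $f$. We normalize Galois representations to have weight zero, so that $\rho_\Pi=T_1(\rho_f)|_{\Gamma_E}$. Its reduction is absolutely irreducible. Thus $\Pi$ is cuspidal. It is self-dual and $\sigma$-invariant, with trivial central character and trivial weight. Hence it is the stable base change of a packet of $U$. Let $\pi=\pi_r$ be the unique globally generic member of that packet \cite{GRS}. By uniqueness, $\pi$ is self-dual.

At a non-split prime, $f$ is unramified and $\gamma_q=(z,1,z^{-1})$ with $|z|=1$. If $q\mid d$, then $z$ is the ratio of the roots of $X^2-a_q(f)X+q$. So
\[\det(1+\gamma_q)=2a_q(f)^2/q\ne0 .\]
By Proposition \ref{localnorm} at ramified primes, and by \cite{CS} at inert primes, the generic constituent of $I(z)$ is $K_q$-spherical. So (H1)--(H3) hold, and $\ord_p\cE(\pi)\ge2sr$.

All primes dividing $\n$ are split, and their norms are not $0$ or $1$ modulo $p$. With (a), this gives $p\nmid 6N_{E/\Q}(\n)h_E(\n)D_E$.

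\subsection{A bound for the congruence number}
Put $X_j=T_j(\rho_f)\otimes\Q_p/\Z_p$.

\begin{lemma}\label{selbound}
We have $\#H^1_Q(X_1)\le p^{2r}$ and $\#H^1_Q(X_2)\le p^{2r+C}$.
\end{lemma}

\begin{proof}
Let $\ell\in Q$. By Proposition \ref{newform}, $T_j(\rho_f)$ has a basis $(e_i)_{|i|\le j}$ in which a Frobenius acts by $\ell^i$ and a generator of tame inertia acts by $\exp(p^r\mathcal N)$. Here $\mathcal Ne_j=0$, and $\mathcal Ne_i$ is a unit multiple of $e_{i+1}$ for $i<j$.

The rational local cohomology vanishes in all degrees. So $H^1(\Q_\ell,X_j)\simeq H^2(\Q_\ell,T_j(\rho_f))$. This group is dual to $H^0(\Q_\ell,X_j(1))$, which is generated by $p^{-r}e_{-1}$. Thus $H^1(\Q_\ell,X_j)$ has order $p^r$.

Similarly, $H^0(\Q_\ell,X_j)$ is generated by $p^{-r}e_0$. So for $k\le r$, the kernel of $H^1(\Q_\ell,X_j[p^k])\to H^1(\Q_\ell,X_j)$ is generated by the cocycle $g\mapsto(g-1)p^{-r-k}e_0$. This cocycle vanishes on Frobenius and sends the generator of inertia to a unit multiple of $p^{-k}e_1$. Hence the kernel is $H^1_{\mathrm{tr}}$.

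Let $\mathcal H_j\subset H^1_Q(X_j)$ be the kernel of localization at $Q$. Its index is at most $p^{2r}$. Since $X_j[p^k]\simeq T_j/p^k$ for $k\le r$, we have shown that $\mathcal H_j[p^k]=\Sel_Q(T_j/p^k)$. By Proposition \ref{aux}, $\mathcal H_1=0$ and $\mathcal H_2[p^c]$ has order at most $p^C$. As $c>C$, the group $\mathcal H_2$ has no element of order $p^c$. So $\#\mathcal H_2\le p^C$.
\end{proof}

\begin{prop}\label{etabound}
We have $\ord_p\eta_\pi\le4r+C$.
\end{prop}

\begin{proof}
Each eigensystem of $\TT_U$ has a base change $\Sigma$, which is an isobaric sum of cuspidal representations with regular integral infinitesimal characters. The summands have Galois representations \cite{HLTT}, and their sum $\rho_\Sigma$ lifts $\bar\rho_\Pi$. So $\Sigma$ is cuspidal. Its central character has $p$-power order and conductor dividing $\n$. It is therefore trivial, as $p\nmid h_E(\n)$.

Choose a prime split in $E$ whose Frobenius acts on $A[p]$ by the scalar $a$. This prime is not $1$ modulo $p$, and its Frobenius acts trivially in $\bar\rho_\Pi$. So $\bar\rho_\Pi$ is decomposed generic. By (A2), every $\rho_\Sigma$ is crystalline with weights $-1,0,1$.

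By Carayol's theorem \cite{Ca}, the $\rho_\Sigma$ come from one representation $\rho_\TT:\Gamma_E\to\mathrm{SL}_3(\TT_U)$, unramified outside $S\cup Q$, with $\rho_\TT^\sigma\simeq\rho_\TT^\vee$. The coefficients of its characteristic polynomials generate $\TT_U$, because base change is surjective on Hecke algebras.

Let $\p\subset\TT_U$ be the kernel of the eigensystem of $\pi$. Reducing $\rho_\TT$ modulo $\p^2$ gives a map
\[\mathrm{Hom}_\cO(\p/\p^2,\cK/\cO)\longrightarrow H^1(E,\mathfrak{sl}_3\otimes\cK/\cO).\]
It is injective, since a coboundary does not change characteristic polynomials.

The representation $T_1(\rho_f)$ is orthogonal and is defined on all of $\Gamma_\Q$. Let $*$ denote the adjoint for its quadratic form. The isomorphism $\rho_\TT^\sigma\simeq\rho_\TT^\vee$ shows that every class $y$ in the image satisfies $\sigma y=-y^*$. The antisymmetric part of $\mathfrak{sl}_3$ is $T_1(\rho_f)$, and the symmetric part is $T_2(\rho_f)\otimes\chi$. So $y$ descends to $H^1(\Q,X_1\oplus X_2)\otimes\cO$.

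At $p$, the class $y$ is represented by an extension which is a subquotient of a sum of crystalline lattices with weights in $[-1,1]$. So it lies in $H^1_f$ (\cite[Lemma 4.5]{BK}, \cite[\S2.1]{DFG}). Therefore the dual of $\p/\p^2$ embeds in $(H^1_Q(X_1)\oplus H^1_Q(X_2))\otimes\cO$.

Finally, $\eta_\pi$ divides the Fitting ideal of $\p/\p^2$ \cite[\S2.3]{TU}. Lemma \ref{selbound} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assertions (1) and (2) were proved in \S\ref{construct} and Proposition \ref{etabound}. The lattice $\cL=\cO$ is self-dual, $\eta_\pi(H^3)$ is integral, and $\eta_\pi^\md$ divides $\eta_\pi$. So Theorem \ref{A} and the first assertion of Corollary \ref{B} give
\[\cE(\pi)\,\eta_\pi^{-1}\,\Om_2(\pi)\,\Om_3(\pi)\ \big|\ \Om_5(\Pi,\sigma,-).\]
If $\nu\mid\eta_\pi$, the valuation in (3) is thus at least $2sr-2(4r+C)$.

By Elkies' theorem \cite{El}, there are five primes $q_1,\dots,q_5\ge5$ of good reduction with $a_{q_i}(A)=0$. By Dirichlet's theorem, there is a further prime $q_0$ with $d=q_0q_1\cdots q_5\equiv1\pmod{8N_A}$. All primes dividing $N_A$ split in $\Q(\sqrt d)$, and $s\ge5$. For this field, the lower bound in (3) tends to infinity with $r$.
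\end{proof}

\end{document}
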